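\documentclass[a4paper,11pt]{article}

\usepackage[scale=0.72]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bk}{\bar\kappa}

\title{\bfseries The Longest Queue in the Supermarket Model\\ on a Dynamic Regular Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

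\begin{document}
\maketitle

\begin{abstract}
\noindent
We place $n$ queues, with serving rate $1$ and arrival rate $\lambda$, on a random regular hypergraph whose vertices exchange hyperedges at rate $\kappa$. Each task joins the shortest queue in the neighbourhood of its arrival. Fernley and Gerencs\'er found the order of the longest queue over a polynomial time $n^C$ when $\lambda$ is sufficiently small.

We treat every $\lambda<1$ and find the constants. On a dynamic partition into hyperedges of size $s$ the longest queue is, uniformly over $\kappa\in[0,\infty)$,
\[
\log_s\log\big(3+\min\{\kappa,n\}\big)+\frac{(1+C)\log n}{s\log\theta}+O_{\p}(1),
\]
where $\theta>1$ solves $\lambda\theta+1/\theta=1+\lambda+2\kappa$. For higher degree, again at every speed, we determine the leading constant of the second term. It is a maximum over the finite subgraphs that the dynamic produces, and for $\kappa\to\infty$ the maximiser changes when $C$ crosses the number of neighbours of a vertex.
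\end{abstract}

\refstepcounter{section}

A little choice changes the longest of $n$ queues a great deal. With no choice it has logarithmic length. If each task compares a fixed number of freshly sampled queues, the stationary tail is doubly exponential \cite{VDK96,Mit01} and the longest queue is doubly logarithmic \cite{LM06}. The same mean-field description is known on static graphs of growing degree \cite{BMW19} and on sparse graphs that are resampled as a whole \cite{GBL23}. The related balls-into-bins problem on dynamic hypergraphs is studied in \cite{GMP20}.

Fernley and Gerencs\'er \cite{FG25} asked how quickly a sparse network has to be rewired to keep this advantage, in the following model. They take the hyperedge size $s=2r$ to be even, which will not be needed here.

\begin{definition}[Dynamic regular hypergraph]
Fix $s\geq2$ and $d\geq1$, and let $s$ divide $n$. The hypergraph $G_t$ on $[n]$ has $d$ independent \emph{layers}. A layer is a partition of $[n]$ into hyperedges of size $s$, uniformly distributed at time $0$. In each layer, each vertex exchanges places with a uniform vertex at rate $\kappa$, so that a given pair \emph{swaps} at rate $2\kappa/n$. The neighbourhood $N(u)$ is the union of the hyperedges containing $u$. Its size is at most $m:=1+d(s-1)$.
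\end{definition}

\begin{definition}[Supermarket model]
Every vertex $v$ has a queue of length $Q^{(v)}_t$ and a serving clock of rate $1$, whose rings remove a task if there is one. Tasks arrive at every vertex $u$ at rate $\lambda$. Such a task is \emph{offered} to all vertices of $N(u)$ and joins the shortest of their queues, with ties broken uniformly.
\end{definition}

The analysis in \cite{FG25} uses a backwards exploration that is subcritical only for small $\lambda$. We use drift estimates instead, which hold for all $\lambda<1$. They show that a long queue is made in two stages. Up to height $\log_m\log\kappa$ the tail is doubly exponential. Above that height, a bounded group of queues has to rise together before the swaps separate it.

\section{Main results}

The queues start either empty or from the stationary law of $(Q,G)$. We fix $C>0$ and write
\[
T=n^C,\qquad M=\max_{t\in[0,T]}\max_{v\in[n]}Q^{(v)}_t,\qquad \bk=3+\min\{\kappa,n\},\qquad \ell=\lfloor\log_m\log\bk\rfloor .
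\]
Let $\theta>1$ be the solution of
\begin{equation}\label{eq_theta}
\lambda(\theta-1)+(\theta^{-1}-1)=2\kappa,\qquad\text{so that}\qquad 1+2\kappa\leq\lambda\theta\leq2+2\kappa .
\end{equation}

\begin{theorem}\label{thm_main}
Let $d=1$, $s\geq2$, $\lambda\in(0,1)$ and $C>0$. There are constants $K,c>0$ such that for all large $n$, all $\kappa\in[0,\infty)$ and all $u\geq0$,
\[
\p\left(\left|M-\log_s\log\bk-\frac{(1+C)\log n}{s\log\theta}\right|>K+u\right)\leq\bk^{-cu}+\frac1n .
\]
\end{theorem}

So $M$ is located up to $O_\p(1)$, and if $\kappa\to\infty$ it lies with high probability in a window of constant width. For bounded $\kappa$ no such window exists, by Proposition \ref{prop_lower_one}. The closest earlier result is the following.

\begin{theorem}[{\cite[Theorem 2.1 and Proposition 2.10(a)]{FG25}}]\label{thm_fg}
If $s$ is even and $\lambda$ is sufficiently small, then with high probability $M$ is within constant factors of $\log\log n+\log n/\log\bk$.
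\end{theorem}

Theorem \ref{thm_main} has instead the range of $\lambda$ and the precision that were known at infinite speed.

\begin{theorem}[{\cite[Theorem 1.3]{LM06}}]
If $\lambda\in(0,1)$ and each task samples $s\geq2$ queues independently, then in the stationary system $M=\log_s\log n+O(1)$ with high probability.
\end{theorem}

Comparing the two, the dynamic partition matches independent sampling to first order exactly when $\log\kappa\gg\log n/\log\log n$. It matches up to $O_\p(1)$ exactly when $\kappa\geq n^{\Omega(1)}$.

The upper bound in Theorem \ref{thm_main} comes from a two-sided estimate of the stationary tail $p_k:=\p(Q^{(1)}\geq k)$.

\begin{proposition}\label{prop_tail}
Let $d=1$, $\lambda\in(0,1)$ and $A>0$. Uniformly over $\kappa\in[0,n]$ and $0\leq i\leq A\log n/\log\theta$,
\[
p_{\ell+i}=\theta^{-si+O(1)} .
\]
\end{proposition}

At $\kappa=0$ the decay rate is $\lambda^s$. This agrees with the known rate for joining the shortest of $s$ queues, due to Kingman \cite{Kin61} for $s=2$ and to Kobayashi, Sakuma and Miyazawa \cite{KSM13} in general.

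\subsection{General degree}\label{sec_general}

When $d\geq2$ the rising group can have many shapes.

\begin{definition}[Pattern]
A \emph{pattern} $H$ is a finite connected $s$-uniform hypergraph whose hyperedges are labelled by layers, such that hyperedges of the same layer are disjoint and at least one vertex is \emph{interior}, meaning that it lies in $d$ hyperedges. Let it have $a_H$ vertices, $i_H$ interior vertices and $h_H$ hyperedges. Its cycle rank is $\chi_H=(s-1)h_H-a_H+1$. Define $\theta_H>1$ and $\Gamma_H$ by
\begin{equation}\label{eq_thetaH}
\lambda i_H(\theta_H-1)+a_H(\theta_H^{-1}-1)=2\kappa s h_H,\qquad \Gamma_H=\frac{1+C-\chi_H}{a_H\log\theta_H}.
\end{equation}
A \emph{copy} of $H$ at time $t$ is an injection of its vertices into $[n]$ taking each hyperedge to a hyperedge of $G_t$ in the same layer. If there is a copy then $H$ \emph{occurs} at time $t$.
\end{definition}

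\begin{theorem}\label{thm_general}
Let $d\geq1$, $s\geq2$, $\lambda\in(0,1)$, $C>0$ and $\kappa=\kappa(n)\in[0,\infty)$. Then
\[
M=\log_m\log\bk+(1+o_\p(1))\,\Gamma\log n+O_\p(1),
\]
where $\Gamma=\sup\{\Gamma_H:H\text{ occurs during }[0,T]\}$.
\end{theorem}

The supremum is effectively finite. From $i_H\leq a_H\leq sh_H$ we get $\theta\leq\theta_H\leq K_H\theta$, with $K_H$ independent of $\kappa$. The \emph{star} $\star$, made of $d$ hyperedges that share one vertex and are otherwise disjoint, has $a_\star=m$ and $\chi_\star=0$, and it occurs with high probability. Now $\Gamma_\star\geq c/\log\theta$, while $\Gamma_H\leq(1+C)/(a_H\log\theta)$. So all patterns with $\Gamma_H\geq\Gamma_\star$ lie in a finite family $\mathfrak H$, independent of $n$ and $\kappa$, whose members have $\chi_H<1+C$.

In particular $\Gamma$ has order $1/\log\theta$, and Theorem \ref{thm_fg} extends to all $\lambda<1$ in every degree. Unless the dynamic is very slow, $\Gamma$ is deterministic.

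\begin{corollary}\label{cor_explicit}
If $\kappa\geq n^{-o(1)}$ then with high probability $\Gamma$ is the maximum of $\Gamma_H$ over all patterns. If $\kappa\to\infty$ then
\[
M=\log_m\log\bk+(\Gamma_\infty+o_\p(1))\frac{\log n}{\log\kappa}+O_\p(1),\qquad
\Gamma_\infty=\max\left\{\frac{1+C}{m},\ 1+\frac{1+C-m}{s}\right\}.
\]
\end{corollary}

The first value belongs to the star. The second belongs to $d$ hyperedges on the same $s$ vertices, and for $d\geq 2$ it is the larger exactly when $C>m-1$.

\begin{remark}
For slow dynamics $\Gamma$ really is random. Take $d=s=2$, $\kappa=0$ and $C>2$. A double edge is present with probability bounded away from $0$ and $1$. If it is present then $\Gamma=C/(2\log\frac1\lambda)$, and otherwise $\Gamma\leq(1+C)/(3\log\frac1\lambda)$. Note also that for $d\geq2$ we obtain the second term only to first order, and do not claim the bounded error of Theorem \ref{thm_main}.
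\end{remark}

For a fixed finite network, the overloading of a pooled subset of servers was analysed by Foley and McDonald \cite{FM01}, and a large deviation principle was proved by Puhalskii and Vladimirov \cite{PV07}. In \eqref{eq_thetaH} the network must also pay for forming the subset, through $\chi_H$, and for keeping it together, through $h_H$.

\section{The dependence structure}

From now on $n$ is large. Constants $K,c>0$ may change between lines. They depend on $\lambda,s,d,C$ and on parameters fixed in the statement at hand, but never on $n$ or $\kappa$. We write $\cL$ for the generator, $\|\cdot\|$ for the $L^q$ norm with a fixed $q\geq2$, and $W=\lceil\log^2n\rceil$.

We break ties by a uniform ordering of $[n]$ attached to each task, and use three published facts.
\begin{itemize}
\item Two systems with the same clocks, neighbourhoods and orderings preserve their coordinatewise order, and their $\ell^1$ and $\ell^\infty$ distances do not increase \cite[Lemma 2.3]{LM06}. So upper bounds need only be proved at stationarity.
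\item The random transposition shuffle has spectral gap $2/n$, and after $\frac12n\log n+zn$ steps it is within $O(e^{-2z})$ of uniform in total variation \cite{DS81}. So the reversible chain $G_t$ has gap at least $2\kappa$. If $\kappa\geq\log^2n$, it is superpolynomially close to uniform after one unit of time.
\item A martingale started at $0$, with jumps at most $J$ and predictable quadratic variation at most $v$, exceeds $z$ with probability at most $\exp(-z^2/(2v+2Jz))$ \cite[Lemma 2.1]{vdG95}.
\end{itemize}

A task arriving at $u$ joins a queue no longer than $Q^{(u)}$. Hence Foster's criterion with $\sum_v\lambda^{-Q^{(v)}/2}$ gives a unique stationary law, conditionally on $G$ if $\kappa=0$. Define
\[
x_k=\frac1n\#\{v:Q^{(v)}\geq k\},\qquad y_k=\frac1n\#\Big\{u:\min_{v\in N(u)}Q^{(v)}\geq k\Big\}\leq x_k .
\]
Then
\begin{equation}\label{eq_drift}
\cL x_{k+1}=\lambda(y_k-y_{k+1})-(x_{k+1}-x_{k+2}).
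\end{equation}
At stationarity we take expectations and sum over levels. Also, queues reach length $k$ from below at mean total rate $n(p_k-p_{k+1})$. These two observations give
\begin{equation}\label{eq_basic}
p_{k+1}=\lambda\E y_k\leq\lambda p_k,\qquad \p(M\geq k)\leq n(1+T)p_k .
\end{equation}

The next lemma turns a drift into a bound that holds with very high probability.

\begin{lemma}\label{lem_duhamel}
Let $F$ be a bounded function of the state, which jumps by at most $J$ and at total rate at most $\nu$. For $a>0$ and $t\geq 0$,
\[
F_t=e^{-at}F_0+\int_0^te^{-a(t-u)}(\cL F+aF)_u\,du+\cM,\qquad \|\cM\|\leq KJ\big(1+\sqrt{\nu/a}\big).
\]
\end{lemma}

\begin{proof}
Apply Dynkin's formula to $e^{-a(t-u)}F_u$ for $u\in[0,t]$. The martingale has jumps at most $J$ and predictable quadratic variation at most $J^2\nu/(2a)$. Integrate the tail bound above.
\end{proof}

Give each hyperedge a uniform cyclic order. Layer $i$ is then a permutation $\tau_i$ of $[n]$ with cycles of length $s$, and a swap conjugates $\tau_i$ by a transposition. We can now show that neighbouring queues are independent up to an error $1/\bk$, whatever the value of $\lambda$.

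\begin{lemma}\label{lem_indep}
Let $\kappa\geq1$. If the system is stationary, or starts empty from any hypergraph, then for all levels $k$ and at all times
\[
\big\|\big(|y_k-x_k^m|-K/\bk\big)^+\big\|\leq Kn^{-1/2}.
\]
\end{lemma}

\begin{proof}
Call a function $Z$ of the state \emph{small} if it satisfies this bound in place of $y_k-x_k^m$. Put $\xi(v)=\1\{Q^{(v)}\geq k\}-x_k$, so that $\sum_v\xi(v)=0$. We have
\[
y_k=\frac1n\sum_u\big(x_k+\xi(u)\big)\prod_{i=1}^d\prod_{j=1}^{s-1}\big(x_k+\xi(\tau_i^ju)\big).
\]
On expanding, it suffices to prove smallness of
\[
Z=\frac1n\sum_u\xi(u)^{\alpha}\prod_iP_i(u),\qquad P_i(u)=\prod_{j\in J_i}\xi(\tau_i^ju).
\]
Here $\alpha\in\{0,1\}$, the index $i$ runs over a nonempty set of layers, and $\emptyset\neq J_i\subseteq[s-1]$. Let $\bar P_i=\frac1n\sum_uP_i(u)$.

Consider how swaps in layer $i$ act on $P_i(u)$. Swaps inside the hyperedge of $u$ have rate $O(\kappa/n)$. For $j\in J_i$, swapping $\tau_i^ju$ with an outside vertex $w$ replaces one factor by $\xi(w)$, and these values sum to $O(1)$. Swapping $u$ with an outside vertex $w$ replaces $P_i(u)$ by $P_i(w)$. The resulting drift is
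\[
-2\kappa|J_i|P_i(u)+2\kappa\big(\bar P_i-P_i(u)\big)+O(\kappa/n).
\]
Every transition changes $Z$ and $\bar P_i$ by $O(1/n)$, and the queues change at total rate at most $2n$. Therefore
\begin{align*}
\cL\bar P_i&=-2\kappa|J_i|\bar P_i+O(1+\kappa/n),\\
\cL Z&=-2\kappa\sum_i(|J_i|+1)\,Z+O\Big(\kappa\sum_i|\bar P_i|+1+\kappa/n\Big).
\end{align*}
Use Lemma \ref{lem_duhamel} with $J=O(1/n)$ and $\nu=O(\kappa n)$. The initial term is zero from the empty state, and at stationarity we remove it by letting $t\to\infty$. The first line shows that each $\bar P_i$ is small. The second, with Minkowski's inequality, then shows that $Z$ is small.
\end{proof}

Below density $1/\bk$ we need an error proportional to $x_k$. Let $z_k\geq y_k$ be the proportion of $u$ such that $u$ and $\tau_1u$ both have queue length at least $k$. For distinct $u,w$, the relation $\tau_1u=w$ is destroyed at rate at least $4\kappa(1-s/n)\geq2\kappa$, and at most three different swaps can create it. Each queue increases at rate at most $m$. Hence, for $\kappa>0$,
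\begin{equation}\label{eq_pair}
\cL z_k\leq-2\kappa z_k+2\kappa\,x_k(3x_k+m/\kappa).
\end{equation}

It remains in this section to describe when patterns occur.

\begin{lemma}\label{lem_patterns}
Fix a pattern $H$. Let $X_t$ count its copies at time $t$, and put $\mu=n^{1-\chi_H}$.
\begin{enumerate}
\item[(a)] $\E X_t=\Theta(\mu)$ and $\E X_t^2=O(\mu+\mu^2)$. If $\chi_H=0$ then $\p(X_t\geq n/2)\to1$.
\item[(b)] If $1\leq\chi_H<1+C$ and $\kappa\mu T\to\infty$, then with high probability $H$ occurs at $c\mu T/W$ or more of the times in $W\mathbb Z\cap[0,T-W]$.
\item[(c)] If $t=o(T)$, the probability that $H$ occurs during $[-t,T]$ but not during $[0,T-t]$ is $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A given injection is a copy with probability $\Theta(n^{-(s-1)h_H})$. Two disjoint injections are both copies with probability $O(n^{-2(s-1)h_H})$. Degrees are bounded, so a copy meets boundedly many others. This gives both moments. If $\chi_H=0$, we can build a copy from any root by following hyperedges of the prescribed layers. This fails only if a vertex is met twice, which has probability $O(1/n)$.

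(b) Let $Y$ be the number of such times. By (a), $\p(X_t\geq1)\geq c\mu$, so $\E Y\geq c\mu T/W$. The spectral gap gives $\operatorname{Var}Y\leq(1+\frac1{\kappa W})\E Y=o((\E Y)^2)$.

(c) Consider the event that $H$ occurs during $(T-t,T]$ but not during $[0,T-t]$. Its translates by $0,t,\dots,(\lfloor T/t\rfloor-1)t$ are disjoint and equally likely. The interval $[-t,0)$ is treated in the same way.
\end{proof}

\section{Lower bounds on the longest queue}

The first stage supplies many neighbourhoods that are filled almost to height $\ell$.

\begin{proposition}\label{prop_bulk_lower}
There is a constant $K_0$ such that, with $\ell_-=(\ell-K_0)^+$, from any initial state and at any time $t\geq\ell$,
\[
\p\big(y_{\ell_-}\geq\bk^{-1/4}\big)\geq\tfrac12 .
\]
Consequently $\p(M<\ell_-)\leq2^{-\lfloor T/W\rfloor}$.
\end{proposition}

\begin{proof}
By monotonicity we start empty. We may assume $\ell_->0$, so that $\bk\geq\exp(m^{K_0})$ is large. Set $b_0=1$ and $b_{k+1}=\frac\lambda5b_k^m$. Then $b_k\geq(\lambda/5)^{m^k}\geq\bk^{-1/4}$ for $k\leq\ell_-+1$, if $K_0$ is large.

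By \eqref{eq_drift}, $\cL x_{k+1}+2x_{k+1}\geq\lambda y_k$. Apply Lemma \ref{lem_duhamel} over $[t-1,t]$, then Lemma \ref{lem_indep} and the inequality $x_k^m\geq b_k^m-m(b_k-x_k)^+$. As $\int_0^1e^{-2u}du\geq\frac25$ and $K/\bk\leq\frac12b_k^m$, for $k\leq\ell_-$ we obtain
\[
\sup_{t\geq k+1}\|(b_{k+1}-x_{k+1}(t))^+\|\leq K\sup_{t\geq k}\|(b_k-x_k(t))^+\|+Kn^{-1/2}.
\]
There are $O(\log\log n)$ steps and $x_0=1$, so all these norms are at most $n^{-1/2+o(1)}$. Since $b_{\ell_-}^m\geq5\bk^{-1/4}$ and $\bk\leq n+3$, Lemma \ref{lem_indep} and Markov's inequality give the first claim. The second follows from the Markov property.
\end{proof}

In the second stage a group of queues fills before it is broken up. This is also the mechanism in \cite[Section 4]{FG25}; here we need its exact cost.

\begin{definition}[Burst]
Take a copy of $H$ at time $t$. Let $Y_u$ be the number of arrivals at its interior vertices, minus the number of serving rings at all its vertices, during $(t,t+u]$. The copy has a \emph{$j$-burst} if $Y$ reaches $j$ within time $W$, and before any swap moves a vertex of one of its hyperedges in the layer of that hyperedge.
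\end{definition}

During a burst, tasks arriving at interior vertices stay in the copy. So if all its queues start at length $k$ or more, an $a_Hl$-burst produces a queue of length at least $k+l$.

\begin{lemma}\label{lem_burst}
Fix $H$, let $\kappa\leq\sqrt n$, and condition on the past. For $j,j'\geq1$, a copy has a $j$-burst with probability at most $K\theta_H^{-j}$, and at least $c\theta_H^{-j}$ if $j=O(\log n)$. Two vertex-disjoint copies have a $j$-burst and a $j'$-burst with probability at most $K\theta_H^{-j-j'}$.
\end{lemma}

\begin{proof}
By \eqref{eq_thetaH}, $\theta_H^{Y_u}e^{-2\kappa sh_Hu}$ is a martingale. Under the tilted law $\tilde\p$ that it defines, $Y$ has drift $\lambda i_H\theta_H-a_H/\theta_H$. This is at least $1-\lambda$, because \eqref{eq_thetaH} gives $\theta_H\geq a_H/(\lambda i_H)$. For the hitting time $\sigma$ of $j$,
\[
\E\big[e^{-2\kappa sh_H\sigma};\sigma\leq W\big]=\theta_H^{-j}\,\tilde\p(\sigma\leq W),\qquad \tilde\p(\sigma>W)\leq\frac{j}{(1-\lambda)W}.
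\]
The swaps that end a burst are independent of $Y$ and have total rate $2\kappa sh_H-O(\kappa/n)$. Disjoint copies have independent walks, and the swaps that they share have rate $O(\kappa/n)$. All three claims follow because $\kappa W/n\to0$.
\end{proof}

When $d=1$ the only pattern is a single hyperedge, and $\theta_H=\theta$. To reach a bounded error we must start bursts at every integer time, although they overlap.

\begin{proposition}\label{prop_lower_one}
Let $d=1$, $\kappa\leq\sqrt n$ and $1\leq l=O(\log n)$. Then
\[
\p(M<\ell_-+l)\leq\exp\Big(-c\bk^{-1}\min\big\{T/W,\ nT\theta^{-sl}\big\}\Big).
\]
\end{proposition}

\begin{proof}
Start from any state, and put $j=sl$ and $\mu=nW\theta^{-j}$. Let $Z$ count pairs $(B,t)$, where $t\in[W,2W)$ is an integer and $B$ is a hyperedge at time $t$ that has all queues at least $\ell_-$ and has a $j$-burst. Proposition \ref{prop_bulk_lower} and Lemma \ref{lem_burst} give $\E Z\geq c\bk^{-1/4}\mu$.

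For the second moment we drop the condition on the queues. Take $(B,t)$ and $(B',t')$ with $t\leq t'$, and condition on the past at $t'$. If the first burst is already complete, the second has probability at most $K\theta^{-j}$. Otherwise the first must still be running, with its walk at some $Y<j$ and with $B$ still a hyperedge.
\begin{itemize}
\item If $B'\neq B$, both succeed with probability at most $K\theta^{Y-2j}$. The martingale of Lemma \ref{lem_burst} gives $\E[\theta^Y;\text{still running}]\leq K$.
\item If $B'=B$, the walk must rise by $\max\{j,j-Y\}$. This has probability at most $K\theta^{-j}\min\{1,\theta^Y\}\leq K\theta^{-j}\lambda^{-Y/2}$, and $\E\lambda^{-Y/2}=\exp(-s(1-\sqrt\lambda)^2(t'-t))$.
\end{itemize}
Summing, $\E Z^2\leq K(\mu+\mu^2)$, so $\p(Z>0)\geq c\bk^{-1}\min\{1,\mu\}$. Repeat this over $\lfloor T/(3W)\rfloor$ consecutive intervals.
\end{proof}

\begin{proposition}\label{prop_lower_general}
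Let $\kappa\leq n^{o(1)}$. Fix $\epsilon\in(0,1)$ and a pattern $H$ with $\chi_H<1+C$, and put $l=\lfloor(1-\epsilon)\Gamma_H\log n\rfloor$. With high probability, if $H$ occurs during $[0,T]$ then $M\geq l$. If $\kappa\geq\log^2n$, then with high probability $M\geq\ell_-+l$.
\end{proposition}

\begin{proof}
Put $\mu=n^{1-\chi_H}$, $\pi=\theta_H^{-a_Hl}$ and $\eta=\epsilon(1+C-\chi_H)/4$, so that $\pi\mu T\geq n^{4\eta}$. By Lemma \ref{lem_burst} and the second moment method, among any $X$ copies chosen from the past, one has an $a_Hl$-burst with conditional probability at least $c\min\{1,X\pi\}$.

\textbf{1.} Attempt bursts at the times $t\in W\mathbb Z\cap[0,T-W]$. The probability that all attempts fail while $\sum_t\min\{1,X_t\pi\}\geq z$ is at most $e^{-cz}$. So it suffices to show that, with high probability, this sum is at least $n^c$ whenever $H$ occurs.

For $\chi_H=0$ this follows from Lemma \ref{lem_patterns}(a). For $\chi_H\geq1$ and $\kappa\mu T\geq n^\eta$ it follows from part (b). In the remaining case, $t_*=\mu Tn^{-2\eta}$ satisfies $t_*=o(T)$ and $\kappa t_*\to0$. By part (c), with high probability the first copy, if there is one, appears by time $T-t_*$. With high probability it then survives for time $t_*$, and the sum is at least $\pi(t_*/W-2)\geq n^\eta$.

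\textbf{2.} Let $\kappa\geq\log^2n$ and start from any state. Call a vertex \emph{eligible} if its queue is at least $\ell_-$ at time $W-1$ and its serving clock does not ring during $[W-1,W]$. By Proposition \ref{prop_bulk_lower}, with probability at least $c$ there are $n^{1-o(1)}$ eligible vertices. The swaps during $[W-1,W]$ are independent of this set. So, up to a superpolynomially small error, $G_W$ is uniform and independent of it.

The number of copies on eligible vertices then has mean $\mu n^{-o(1)}$ and second moment $O(\mu+\mu^2)$. By the Paley--Zygmund inequality it is at least half its mean with probability $n^{-o(1)}\min\{1,\mu\}$. Hence an eligible copy bursts with probability at least $n^{-o(1)}\min\{1,\mu\pi\}\geq n^{c}/T$. Repeat this over $\lfloor T/(2W)\rfloor$ intervals.
\end{proof}

\section{Upper bounds on the longest queue}

We first control the empirical tail, by a layered induction in the manner of \cite{ABKU99}. The step from $y_k$ to higher levels is the following.

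\begin{lemma}\label{lem_step}
Suppose that $\hat k=O(\log n)$ and $\p(\max_vQ_t^{(v)}\geq\hat k)\leq n^{-q}$ for all $t$. There are constants $\rho>1$ and $K$ such that for $t\geq K\log n$, $k\geq0$, $i\geq1$ and $b\geq0$,
\[
\|(x_{k+i}(t)-K\rho^{-i}b)^+\|\leq K\sup_{u\leq t}\|(y_k(u)-b)^+\|+Kn^{-1/4}.
\]
\end{lemma}

By \eqref{eq_basic}, the hypothesis holds at stationarity for a suitable $\hat k$.

\begin{proof}
Choose a constant $\rho\in(1,1/\lambda)$ with $\rho^{\hat k}\leq n^{1/4}$, and let
\[
F=\frac1n\sum_v\Big(\rho^{(\min\{Q^{(v)},\hat k\}-k)^+}-1\Big).
\]
Suppose all queues are below $\hat k$. An arrival at $u$ raises $F$ only if $u$ is counted by $y_k$, and then by at most $(\rho-1)\rho^{Q^{(u)}-k}/n$. Hence
\[
\cL F\leq\lambda(\rho-1)(F+y_k)-(1-1/\rho)F\leq-aF+Ky_k,\qquad a=(\rho-1)(1/\rho-\lambda)>0,
\]
and also $x_{k+i}\leq F/(\rho^i-1)$. In any state $\cL F+aF\leq Kn^{1/4}$, and the indicator that some queue is at least $\hat k$ has norm at most $1/n$. Apply Lemma \ref{lem_duhamel} with $J=n^{-3/4}$ and $\nu=2n$.
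\end{proof}

\begin{proposition}\label{prop_bulk}
For every $A>0$ there are $K,c>0$ such that, at stationarity:
\begin{enumerate}
\item[(a)] with probability at least $1-n^{-A}$, we have $x_{\ell+K+i}\leq\bk^{-ci}+n^{-c}$ for all $i\geq0$;
\item[(b)] $p_{k+i}\leq\bk^{-ci}p_k+Kn^{-A}$ for all $k\geq\ell+K$ and $i\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{1.} Take $q=30(A+1)$ and write $\varepsilon_k(b)=\|(x_k-b)^+\|$. Lemma \ref{lem_step} with $k=0$ and $b=1$ gives
\begin{equation}\label{eq_start}
\varepsilon_i(K\rho^{-i})\leq Kn^{-1/4}.
\end{equation}
For $\kappa\geq1$ we can bound $y_k$ in two ways: by Lemma \ref{lem_indep}, or by \eqref{eq_pair} and Lemma \ref{lem_duhamel}. Inserting these into Lemma \ref{lem_step} gives a constant $K_1\geq1$ with
\begin{equation}\label{eq_recursion}
\varepsilon_{k+1}\Big(K_1\min\big\{b^m+1/\bk,\ b(b+1/\bk)\big\}\Big)\leq K_1\varepsilon_k(b)+K_1n^{-1/4}.
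\end{equation}

Suppose $\kappa\geq(2K_1)^{100m}$. By \eqref{eq_start} we can start at a constant level with $b=1/(2eK_1)$. While $b>\bk^{-1/m}$ we replace $b$ by $2K_1b^m$. After $j$ such steps $2K_1b\leq\exp(-m^j)$, so there are at most $\ell+1$ of them. Each later step multiplies $b$ by at most $2K_1\bk^{-1/m}\leq\bk^{-1/(2m)}$. Every step multiplies the error bound by at most $2K_1\leq\bk^{1/100}$. Thus
\[
\varepsilon_{\ell+K+i}\big(\bk^{-i/(2m)}\big)\leq n^{-1/4+1/100+o(1)}\qquad\text{for }0\leq i\leq\lceil\log n/\log\bk\rceil .
\]
By Markov's inequality, $x_{\ell+K+i}\leq\bk^{-i/(2m)}+n^{-1/5}$ for all these $i$, except with probability $n^{-q/25+o(1)}$. Larger $i$ follow because $x_k$ is non-increasing in $k$. For smaller $\kappa$, argue in the same way from \eqref{eq_start} with $i\leq\lceil\log n\rceil$. This proves (a).

\textbf{2.} By \eqref{eq_basic}, \eqref{eq_pair} and (a), for $\kappa\geq1$ and $k>\ell+K$,
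\[
p_{k+1}\leq\E z_k\leq\E\big[x_k(3x_k+m/\kappa)\big]\leq K\bk^{-c}p_k+3n^{-A}.
\]
Iterating gives (b) when $\kappa$ exceeds a large constant. Otherwise use $p_{k+1}\leq\lambda p_k$.
\end{proof}

This already gives an upper bound of the right order for every $\lambda<1$. When $d=1$, the exact rate comes from the balance equation for the total load of a hyperedge.

\begin{proof}[Proof of Proposition \ref{prop_tail}]
\textbf{1.} In this proof we define $\theta$ with $\kappa'=\kappa(1-s/n)$ in place of $\kappa$. This changes $\log\theta$ by $O(1/n)$, which does not affect the claim. Note that $\log\theta$ and $\log\bk$ have the same order.

At stationarity, let $v$ be a uniform vertex and $w$ a uniform vertex outside its hyperedge. Let $S$ be the total queue length in the hyperedge of $v$, and put $S'=S-Q^{(v)}+Q^{(w)}$ and $t_j=\p(S\geq j)$. A hyperedge receives tasks at rate $s\lambda$, has serving rings at rate $s$, and exchanges a member at rate $2s\kappa'$. So for $j\geq1$,
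\[
(1+\lambda+2\kappa')t_j-\lambda t_{j-1}-t_{j+1}=g_j:=\p(S=j,\ Q^{(v)}=0)+2\kappa'\,\p(S'\geq j).
\]
With $D_j=t_j-t_{j-1}/\theta$, the left side is $\lambda\theta D_j-D_{j+1}$. Since $\lambda\theta\geq1$ and $D_j\to0$, we get $D_j=\sum_{i\geq j}(\lambda\theta)^{j-i-1}g_i$. Moreover $0\leq g_i\leq(1+2\kappa')\p(S'\geq i)\leq\lambda\theta\,\p(S'\geq i)$. Therefore
\begin{equation}\label{eq_D}
0\leq D_j\leq\E(S'-j+1)^+ .
\end{equation}
The first inequality gives $p_k\geq t_{sk}/s\geq\theta^{-s(k-\ell_-)}\E y_{\ell_-}/s$ for $k\geq\ell_-$. With Proposition \ref{prop_bulk_lower}, this is the lower bound.

\textbf{2.} The variable $S'$ is a sum of $s$ queue lengths $q_1,\dots,q_s$, each with tail $(p_k)$. For any integer $L\geq0$,
\[
(S'-sk+1)^+\leq\sum_i(q_i-k-L)^++(sL+1)\1\{S'\geq sk\}.
\]
If $S'\geq sk$, then either some $q_i$ is at least $k+L$ or all are at least $k-sL$. The latter has probability at most $2\E x_{k-sL}^2$, as we see from $w$ and one other summand. Using also $p_{i+1}\leq\lambda p_i$,
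\begin{equation}\label{eq_source}
\E(S'-sk+1)^+\leq K(L+1)\big(p_{k+L}+\E x_{k-sL}^2\big).
\end{equation}

\textbf{3.} Apply Proposition \ref{prop_bulk} with exponent $A'=(s+1)A$, and let $k_0=\ell+K$ be its starting level. Take $j\geq1$ with $l:=\lfloor j/s\rfloor\leq A\log n/\log\theta$. Then $n^{-A'}\leq\theta^{-(s+1)l}$, and the bound in part (a) implies $x_{k_0+i}\leq2\theta^{-ci}$ for $i\leq l$. Define
\[
U_j=\max\Big\{1,\ \max_{0\leq i<j}\theta^it_{sk_0+i}\Big\}.
\]
For $1\leq i\leq l$, \eqref{eq_basic} gives $p_{k_0+i}\leq t_{s(k_0+i-1)}\leq U_j\theta^{s-si}$, and the resulting bound is trivial for $i=0$. Use \eqref{eq_D} and \eqref{eq_source} with $k=k_0+l$ and $L=\lfloor\eta l\rfloor$, where $\eta<1/s$. Both parts of Proposition \ref{prop_bulk} then give
\[
\theta^jD_{sk_0+j}\leq K(L+1)\theta^{2s}U_j\Big(\theta^{-cL}+\theta^{-c(l-sL)+s^2L}+\theta^{-l}\Big).
\]
For a small constant $\eta$ the right side is at most $\theta^{K-cj}U_j$, with new constants. Hence $U_{j+1}\leq(1+\theta^{K-cj})U_j$. Since $U_1=1$ and $\theta\geq1/\lambda$,
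\[
U_j\leq\prod_{i\geq1}(1+\theta^{K-ci})=\theta^{O(1)}.
\]
So $p_{k_0+i}\leq\theta^{-si+O(1)}$ throughout the required range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $l=\lceil(1+C)\log n/(s\log\theta)\rceil$. It suffices to treat integer $u$. We have $p_{\ell+l}\leq\bk^K/(nT)$, by Proposition \ref{prop_tail} if $\kappa\leq n$ and trivially otherwise. By Proposition \ref{prop_bulk}(b) with $A=C+3$ and by \eqref{eq_basic}, for a large constant $K'$,
\[
\p(M\geq\ell+l+K'+u)\leq\tfrac12\bk^{-cu}+O(n^{-2}).
\]
If $l-K'-u\leq0$, the lower bound is Proposition \ref{prop_bulk_lower}. For large $K'$ this covers all $\kappa\geq n^{\min\{1,C\}/2}$. Otherwise Proposition \ref{prop_lower_one} gives
\[
\p(M<\ell_-+l-K'-u)\leq\exp(-n^{C/3})+\exp\big(-c\bk^{-1}\theta^{s(K'+u-1)}\big),
\]
and the last term is at most $\frac12\bk^{-cu}$ when $K'$ is large.
\end{proof}

We turn to general degree. If $\kappa\to\infty$, a long queue has only a few short opportunities to grow.

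\begin{proposition}\label{prop_fast}
Let $\kappa\to\infty$ and $\Lambda:=\log n/\log\kappa\to\infty$. Then $M\leq\ell+(\Gamma_\infty+o_\p(1))\Lambda$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and $A=C+4$. Put $k_1=\ell+\lceil\epsilon\Lambda\rceil$ and $k_2=k_1+\lceil\epsilon\Lambda\rceil$. Cut time into cells of length $\Delta=\log n/\kappa$, so that $n^{o(1)}$ cells cover $[0,W]$. For $j=\Theta(\Lambda)$ we have
\begin{equation}\label{eq_poisson}
\p\big({\rm Pois}(K\Delta)\geq j\big)\leq(eK\Delta/j)^j=\kappa^{-j}n^{o(1)}.
\end{equation}

\textbf{1.} Call a cell \emph{hot} for $v$ if at some time in it a neighbour $w\neq v$ has queue length at least $k_2$. By Proposition \ref{prop_bulk}(a), except with probability $n^{1-A}$ we have $x_{k_1}\leq n^{-c}$ at the start of all the cells concerned.

Condition on such a state at the start of the preceding cell. A given $w$ becomes a neighbour of $v$ at rate $O(\kappa/n)$, and leaves a common hyperedge at rate at least $2\kappa$. So it is a neighbour during our cell with probability $O(\log n/n)$. To make the cell hot, $w$ must either start at length $k_1$ or more, or be offered $k_2-k_1$ tasks in two cells. By \eqref{eq_poisson}, the cell is hot with conditional probability at most
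\[
K(n^{-c}+n^{-\epsilon+o(1)})\log n\leq n^{-c'}.
\]
Treat even and odd cells separately. For a large constant $J$, except with probability $O(n^{1-A})$, no vertex has more than $J$ hot cells meeting $[0,W]$.

\textbf{2.} With the same probability, every serving clock rings at least $\max_vQ_0^{(v)}$ times in $[0,W]$. A task can join a queue of length $k_2$ or more only in a hot cell. So, whether or not $Q^{(v)}$ ever falls to $k_2$ in this period, $Q_W^{(v)}-k_2$ is at most the number of tasks that joined $v$ in its hot cells.

Let $l=\lceil(\Gamma_\infty+\epsilon)\Lambda\rceil$. Suppose that at time $W$ the set $N(u)$ has $a$ vertices, all with queue length at least $k_2+l$. Then at least $al$ tasks were offered to this set within some $mJ$ cells. There are $n^{o(1)}$ choices of cells, and \eqref{eq_poisson} applies conditionally on the graph history. By Lemma \ref{lem_patterns}(a), $\p(|N(u)|=a)=O(n^{a-m})$. Hence
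\[
p_{k_2+l+1}\leq\E y_{k_2+l}\leq n^{o(1)}\max_{s\leq a\leq m}n^{a-m-a(\Gamma_\infty+\epsilon)}+O(n^{1-A}).
\]
The ratio $(1+C-m+a)/a$ is monotone in $a$, so its maximum over $[s,m]$ is $\Gamma_\infty$. The right side is therefore $o(n^{-1-C})$, and \eqref{eq_basic} finishes the proof.
\end{proof}

For the next three lemmas, $\kappa=O(1)$. A set of vertices is \emph{connected over} a time interval if it is connected by those of its pairs that are neighbours at some time in the interval. We first show that long queues form bounded clusters. The proof uses switchings, a standard tool for random regular graphs \cite{Wor99}. A large cluster could be cut into pieces and scattered at little cost in $\ell^1$, and then too many uniformly chosen vertices would be near long queues.

\begin{lemma}\label{lem_cluster}
Fix $A,\epsilon>0$ and let $k=\lceil\epsilon\log n\rceil$. There is a constant $R$ such that at stationarity, with probability $1-O(n^{-A})$, every subset of $\cS=\{v:Q_0^{(v)}\geq2k\}$ that is connected over $[0,\log n]$ has at most $R$ vertices.
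\end{lemma}

\begin{proof}
\textbf{1.} Take $q=20(A+1)$ and $\hat k=O(\log n)$ with $n\lambda^{\hat k}\leq n^{-q}$. Let $\tilde Q$ use the same graph and clocks as $Q$, but start at time $-K\log n$ with every queue equal to $\hat k$. Then $\tilde Q\leq Q+\hat k$ always, and $Q\leq\tilde Q$ with probability $1-n^{-q}$. Apply Lemma \ref{lem_step} to $\tilde Q$, with cap $2\hat k$, base level $0$ and $b=1$. It shows that $\tilde\cS=\{v:\tilde Q_0^{(v)}\geq k\}$ satisfies
\begin{equation}\label{eq_sparse}
\p\big(|\tilde\cS|>n^{1-c}\big)=O(n^{-A-1}).
\end{equation}
Fix an integer $j>(A+1)/c$.

Suppose we choose $j$ disjoint transpositions, each with a layer, and conjugate the whole history of those layers by them, keeping the arrivals and serving clocks. The new system $\tilde Q'$, together with its graph, has the same law as the old one. At any time at most $2sj$ neighbourhoods differ. An arrival at one of these raises the $\ell^1$ distance by at most $2$, and other events do not raise it. A Poisson tail bound gives a constant integer $B$ such that
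\begin{equation}\label{eq_l1}
\p\Big(\sum_v|\tilde Q_0^{(v)}-\tilde Q_0'^{(v)}|\geq Bk\Big)\leq n^{-A-2j-1}.
\end{equation}

\textbf{2.} Let $L=(j+1)B$ and $R_0=m^{L+1}$. Suppose $\{v:\tilde Q^{(v)}_0\geq2k\}$ has a component in $G_0$ with more than $R_0$ vertices. Then it contains an induced path $v_0,\dots,v_L$. We can write $v_r=\tau_{i_r}^{a_r}v_{r-1}$, and $i_r\neq i_{r+1}$ because the path is induced. There are boundedly many words $(i_r,a_r)_{r\leq L}$, so we fix one. Let $\cE$ be the event that it traces such a path.

Fix distinct vertices $v_0,v_B,\dots,v_{jB}$ and $u_1,\dots,u_j$, and put $u_0=v_0$. Let $\cE_{v,u}$ be the event that the word traces such a path through these $v_{tB}$, avoiding $u_1,\dots,u_j$. For $1\leq t\leq j$, conjugate layer $i_{tB+1}$ by the transposition of $v_{tB}$ and $u_t$.

Cut the word into segments of length $B$, numbered $0,\dots,j$. On $\cE_{v,u}$, because consecutive layers differ, segment $t$ traces the path $u_t,v_{tB+1},\dots,v_{(t+1)B}$ in the new graph. Outside the event in \eqref{eq_l1}, each of these paths still has a queue of length at least $k$. So the new system satisfies the following event $\cE'_{v,u}$: segment $t$ leads from $u_t$ to $v_{(t+1)B}$ for each $t<j$, and each of $u_0,\dots,u_j$ is within distance $B$ of $\tilde\cS$.

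In $\cE'_{v,u}$ the vertices $v_{tB}$ are determined by the $u_t$ and the graph. Summing over all choices,
\[
(n/2)^j\,\p(\cE)\leq\sum_{v,u}\p(\cE_{v,u})\leq n^{-A}+\sum_{v,u}\p(\cE'_{v,u})\leq n^{-A}+\E\big[(m^{B+1}|\tilde\cS|)^{j+1}\big].
\]
By \eqref{eq_sparse}, $\p(\cE)=O(n^{-A})$. So with the required probability $|\cS|\leq n^{1-c}$, and the components of $\cS$ in $G_0$ have at most $R_0$ vertices.

\textbf{3.} Condition on such a state, and let $R=2^jR_0$. As $t$ grows, the components of $\cS$ over $[0,t]$ merge two at a time. A component of size at most $R$ merges at rate at most $Kn^{-c}$. Take the first component larger than $R$ and trace it back, always through the larger parent. We find a vertex whose component merged at least $j$ times while of size at most $R$. By time $\log n$ this has probability at most $n(Kn^{-c}\log n)^j=O(n^{-A})$.
\end{proof}

Next we bound the growth of one cluster, given the graph. For $\cC\subseteq[n]$, let $b_t(\cC)$ count the pairs $(v,i)\in\cC\times[d]$ such that, at time $t$, the hyperedge of $v$ in layer $i$ contains another vertex of $\cC$. Call $\cC$ \emph{sealed at level $k$} over a time interval if no vertex of $\cC$ is a neighbour of a vertex outside $\cC$ at a time when both have queue length at least $k$.

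We use a smoothed maximum, related to the exponential potentials of balanced allocation \cite{PTW15}. Its gradient is decomposed into level sets, as in the Lov\'asz extension \cite{Lov83}.

\begin{lemma}\label{lem_lyapunov}
Fix $R$ and $\epsilon\in(0,1)$, and let $\gamma=\Theta(1)$, $k\geq1$ and $\Delta>0$. Condition on $Q_0$ and on the graph history. Suppose $|\cC|\leq R$, and that every pattern with a copy inside $\cC$ during $[0,\Delta]$ has $a_H\log\theta_H\geq\gamma$. Put $V_t^{(v)}=\exp((1-\epsilon)\gamma(Q_t^{(v)}-k))$. Then for $v\in\cC$,
\[
\E\big[V_\Delta^{(v)};\ \cC\text{ sealed at level }k\text{ over }[0,\Delta]\big]\leq Ke^{2\kappa\int_0^\Delta b_t(\cC)dt}\Big(1+e^{-c\Delta}\sum_{u\in\cC}V_0^{(u)}\Big).
\]
\end{lemma}

\begin{proof}
\textbf{1.} Let $\gamma'=(1-\epsilon)\gamma$ and let $\beta<\min\{\epsilon,\gamma'\}$ be a small positive constant. Define
\[
\Phi=\frac1\beta\log\sum_{v\in\cC}e^{\beta(Q^{(v)}-k)},\qquad V=e^{\gamma'\Phi},\qquad w_v=e^{\beta(Q^{(v)}-k-\Phi)}.
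\]
Then $w$ is a probability vector on $\cC$, and $\max_{v\in\cC}V^{(v)}\leq V\leq K\max_{v\in\cC}V^{(v)}$. Adding a task at $v$ raises $\Phi$ by at most $(1+\beta)w_v$. Removing one lowers $\Phi$ by at least $(1-\beta)w_v$.

Vertices with $Q^{(v)}<k$, which include the idle ones, have $w_v\leq e^{-\beta\Phi}$. Suppose $\cC$ is still sealed and a task arriving at $u$ joins some $v\in\cC$ with $Q^{(v)}\geq k$. Then all of $N(u)$ has length at least $k$, so $u\in\cC$ and then $N(u)\subseteq\cC$. Also $w_v=\min_{N(u)}w$. Hence the drift of $V$ is at most $(\cH(w)+Ke^{-\beta\Phi})V$, where
\[
\cH(w)=\lambda\sum_{u:N(u)\subseteq\cC}\Big(e^{\gamma'(1+\beta)\min_{N(u)}w}-1\Big)+\sum_{v\in\cC}\Big(e^{-\gamma'(1-\beta)w_v}-1\Big).
\]

\textbf{2.} The vector $w$ is a convex combination of the uniform vectors $\1_\cA/|\cA|$ on its upper level sets $\cA$. These sets are nested, so $\min_{N(u)}w$ is the same combination of the corresponding minima. By convexity of the exponential,
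\[
\cH(w)\leq\max_{\emptyset\neq\cA\subseteq\cC}\cH(\1_\cA/|\cA|).
\]

Fix $\cA$, put $z=\gamma/|\cA|$, and let $I$ be the number of $u$ with $N(u)\subseteq\cA$. The hyperedges through these $u$ form vertex-disjoint patterns $H$ inside $\cA$, with $\sum i_H=I$ and $\sum sh_H\leq b_t(\cC)$. Each has $z\leq\gamma/a_H\leq\log\theta_H$. The function $\lambda i_H(e^z-1)+a_H(e^{-z}-1)$ is convex and vanishes at $0$, so by \eqref{eq_thetaH} it is at most $2\kappa sh_H$. Summing,
\[
\lambda I(e^z-1)+|\cA|(e^{-z}-1)\leq2\kappa b_t(\cC).
\]
With $\alpha=(1-\epsilon)(1+\beta)\leq1$ we have $e^{\alpha z}-1\leq\alpha(e^z-1)$, and so
\[
\cH(\1_\cA/|\cA|)\leq2\kappa b_t(\cC)-|\cA|\Big[1-e^{-(1-\epsilon)(1-\beta)z}-\alpha(1-e^{-z})\Big].
\]
At $\beta=0$ the bracket is positive, by strict concavity of $1-e^{-z}$. As $z$ stays in a compact subset of $(0,\infty)$, the bracket is at least $2c$ for small $\beta$.

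Finally $Ke^{-\beta\Phi}V\leq cV+K'$. So until the seal is broken, $V$ has drift at most $(2\kappa b_t(\cC)-c)V+K'$. Apply Dynkin's formula to $V_t\exp(ct-2\kappa\int_0^tb_u(\cC)du)$, stopped at that time.
\end{proof}

The exponential factor in Lemma \ref{lem_lyapunov} is balanced by the probability that the cluster stays together.

\begin{lemma}\label{lem_graph}
Let $\cC$ be a fixed set of bounded size, and let $t=O(\log n)$. Let $\cE_\chi(\cC)$ be the event that $\cC$ is connected over $[0,t]$ and, if $\chi\geq1$, contains at some time in $[0,t]$ a copy of a pattern with $\chi_H\geq\chi$. Then
\[
\E\Big[e^{2\kappa\int_0^tb_u(\cC)du};\ \cE_\chi(\cC)\Big]\leq n^{1-|\cC|-\chi+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $r_u=\sum_E(|E\cap\cC|-1)^+$, summed over the hyperedges of $G_u$. A \emph{collision} is a swap between two distinct hyperedges that both meet $\cC$. Let $Z_u$ count the collisions up to time $u$.

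\textbf{1.} Collisions have rate $O(1/n)$ and raise $r$ by at most $1$. Other swaps never raise $r$, and they lower it by $1$ at rate $2\kappa b_u(\cC)(1-O(1/n))$. So the process
\[
e^{2\kappa\int_0^ub_{u'}(\cC)du'}\,(\log n)^{r_u}\,(n/\log^2n)^{Z_u}
\]
has drift at most $K/\log n$ times its value. Since $\p(r_0=r)=O(n^{-r})$ and $r_0$ is bounded,
\[
\E\Big[e^{2\kappa\int_0^tb_u(\cC)du}(n/\log^2n)^{r_0+Z_t}\Big]\leq K\,\E n^{r_0}=O(1).
\]

\textbf{2.} It remains to show that $r_0+Z_t\geq|\cC|-1+\chi$ on $\cE_\chi(\cC)$. Let $\chi_u$ be the cycle rank of the incidence graph between $\cC$ and all hyperedges of $G_u$. It is at least $\chi_H$ for any copy of $H$ inside $\cC$. Let $c_u$ be the number of components of $\cC$ over $[0,u]$. The quantity
\[
\max_{u'\leq u}\chi_{u'}+|\cC|-c_u
\]
starts at $r_0$, and on $\cE_\chi(\cC)$ it ends at $|\cC|-1+\chi$ or more.

A swap between $E$ and $E'$ preserves the numbers of nodes and edges of the incidence graph. Any node that was joined to $E$ or $E'$ remains joined to one of them. So $\chi_u$ rises by at most $1$, and only if $E$ and $E'$ were in the same component. Likewise $c_u$ falls by at most $1$, and only if $E$ and $E'$ both meet $\cC$ and were in different components. Thus the quantity rises only at collisions, and by at most $1$ each time.
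\end{proof}

\begin{proposition}\label{prop_slow}
If $\kappa=O(1)$ then $M\leq(1+o_\p(1))\Gamma\log n$.
\end{proposition}

\begin{proof}
\textbf{1.} Fix $\epsilon\in(0,\frac13)$ and $A=C+3$, and take $k$ and $R$ from Lemma \ref{lem_cluster}. Extend the stationary system to negative times. Cut time into cells of length $\Delta=\delta\log n$, with the constant $\delta\leq1$ so small that $\p({\rm Pois}(m\Delta)\geq k)\leq n^{-A-1}$. Call a cell \emph{good} if:
\begin{itemize}
\item all queues are at most $K\log n$ at its start;
\item no vertex is offered $k$ or more tasks during it;
\item the vertices with queue length at least $2k$ at its start form components of size at most $R$ over the cell.
\end{itemize}
With high probability all cells meeting $[-W,T]$ are good. In a good cell every vertex $v$ belongs to a set of size at most $R$ that is connected over the cell and sealed at level $3k$. Indeed, we take its component, or $\{v\}$ if it starts below $2k$.

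With high probability $\Gamma$ is one of the boundedly many values $g\in\{\Gamma_H:H\in\mathfrak H\}$ with $g\geq\Gamma_\star$. Fix such a $g$, and call $H$ \emph{forbidden} if $\Gamma_H>g$. Forbidden patterns belong to $\mathfrak H$. So by Lemma \ref{lem_patterns}(c), on $\{\Gamma=g\}$ we may assume that none occurs during $[-W,T]$. Every other pattern has
\[
a_H\log\theta_H\geq\gamma(\chi_H),\qquad\text{where }\gamma(\chi)=\max\big\{(1+C-\chi)/g,\ \log(1/\lambda)\big\}.
\]

\textbf{2.} Fix a vertex $o$ and a cell boundary $t\in[0,T]$. Let $I=[t-\nu\Delta,t]$ for a large constant integer $\nu$. Condition on a graph history with no forbidden pattern during $I$. Let $\mathfrak C$ be the family of sets that contain $o$, are connected over $I$ and have at most $\nu R$ vertices. Let $\chi$ be the largest cycle rank of a pattern with a copy inside a member of $\mathfrak C$ during $I$, or $0$ if there is none.

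Apply Lemma \ref{lem_lyapunov} to the last cell of $I$, with level $3k$ and $\gamma=\gamma(\chi)$, and sum over the possible sealed sets containing $o$. Then apply it in the preceding cell to each vertex of those sets, and continue backwards through $I$. The constant $c$ in that lemma does not depend on $\nu$. So we can choose $\nu$ such that $e^{-c\nu\Delta}$ cancels the initial values, which are at most $n^K$. The union of each resulting chain of sets lies in $\mathfrak C$, each union arises from boundedly many chains, and $b_u(\cC)$ is increasing in $\cC$. Therefore
\[
\E\big[V_t^{(o)};\ \text{all cells of $I$ good}\ \big|\ G\big]\leq K\sum_{\cC\in\mathfrak C}e^{2\kappa\int_Ib_u(\cC)du}.
\]

\textbf{3.} Enlarge each $\cC$ by the member of $\mathfrak C$ that witnesses $\chi$. The enlarged set has at most $2\nu R$ vertices and satisfies $\cE_\chi$ over $I$. Put $l=(1+3\epsilon)g\log n$, apply Markov's inequality, and average over the graph using Lemma \ref{lem_graph}. There are at most $n^{a-1}$ sets of size $a$ containing $o$, and $\chi$ is bounded. So the probability that $Q_t^{(o)}\geq3k+l$, with good cells and no forbidden pattern during $I$, is at most
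\[
n^{o(1)}\max_{\chi\geq0}n^{-\chi}e^{-(1-\epsilon)\gamma(\chi)l}\leq n^{o(1)}\max_{\chi\geq0}n^{-\chi-(1+\epsilon)g\gamma(\chi)}\leq n^{-1-C-c}.
\]
Take a union bound over $o$, $t$ and $g$. A queue rises by less than $k$ within a good cell, so with high probability $M\leq4k+(1+3\epsilon)\Gamma\log n$. As $\Gamma\geq c$ and $\epsilon$ is arbitrary, the claim follows.
\end{proof}

All the bounds for general degree are now in place.

\begin{proof}[Proof of Theorem \ref{thm_general} and Corollary \ref{cor_explicit}]
\textbf{1.} If $\kappa\geq n^{-o(1)}$, then by Lemma \ref{lem_patterns}(a) and (b) every member of $\mathfrak H$ occurs with high probability. So $\Gamma$ is the maximum over all patterns.

Every pattern has $a_H\geq s$ and $\chi_H\geq0$. It also has $a_H+\chi_H\geq m$, because $h_H\geq d$. Hence $(1+C-\chi_H)/a_H\leq\Gamma_\infty$. Equality holds for the star or for the pattern of $d$ coinciding hyperedges. If $\kappa\to\infty$ then $\log\theta_H\sim\log\kappa$ for each $H\in\mathfrak H$, and so $\Gamma\log\kappa\to\Gamma_\infty$ in probability. The corollary therefore follows from the theorem.

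\textbf{2.} For the theorem, by passing to subsequences it suffices to treat three regimes. If $\kappa\geq n^c$, then with high probability $\Gamma\log n=O(1)$ and $\ell_-\leq M\leq\ell+K$, by Propositions \ref{prop_bulk_lower} and \ref{prop_bulk}(b) and \eqref{eq_basic}. If $\kappa\to\infty$ and $\kappa\leq n^{o(1)}$, the upper bound is Proposition \ref{prop_fast} together with the first step. If $\kappa=O(1)$, it is Proposition \ref{prop_slow}.

In the last two regimes the lower bound is Proposition \ref{prop_lower_general}, applied to each member of $\mathfrak H$. When $\kappa<\log^2n$ that proposition omits the term $\ell$, but then $\ell=O(\log\log\log n)$ is negligible beside $\Gamma\log n\geq c\log n/\log\log n$.
\end{proof}

\end{document}
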